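\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\dR}{d_{\mathrm{RAT}}}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Safe manipulation of connected cake-cutting mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mechanisms that divide a cake among $n$ agents with piecewise constant valuations and give each agent one interval.
The RAT-degree of a mechanism counts how many other reports an agent must know before she can have a lie that sometimes helps and never hurts.
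\citet{Hartman2025} leave open whether a connected proportional mechanism can have RAT-degree at least two.
We show that it can if and only if $n\ge3$, and that the degree can grow linearly even under envy-freeness.
For connected envy-free mechanisms we determine the optimum up to rounding: all of them have RAT-degree at most $\lceil n/2\rceil$, and one has RAT-degree at least $\lfloor n/2\rfloor$.
The optimum is therefore exactly $n/2$ for even $n$.
When densities are strictly positive, the optimum for connected proportional mechanisms is exactly $n-1$.
\end{abstract}

\section{Introduction}

A division of land or of time is often useful only if everybody receives a single interval.
This requirement is compatible with fairness, since connected proportional divisions \citep{DubinsSpanier1961} and connected envy-free divisions \citep{Stromquist1980,Woodall1980} always exist.
It is not compatible with fairness and strategy-proofness together.
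With piecewise constant valuations, no deterministic strategy-proof mechanism is connected and envy-free \citep{Bei2017}, or even connected and proportional \citep{MenonLarson2017}.
These theorems let the manipulator know every other report.
They do not tell us whether an agent who knows less can lie without exposing herself to a loss.

\citet{Bu2023} study agents who lie only when the lie may help and cannot hurt.
\citet{Hartman2025} turn this idea into a scale.
The \emph{RAT-degree} of a mechanism, named after risk-avoiding truthfulness, is the least number of other agents whose reports must be known for such a safe manipulation to exist.
Strategy-proof mechanisms have degree $n$, and all others have degree at most $n-1$.

Connectedness separates the known results sharply.
\citet{Hartman2025} construct a proportional mechanism of degree $n-1$, but its pieces are disconnected.
The connected proportional mechanisms that they examine have degree at most one, and they leave open whether degree two can be reached.
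To our knowledge, the best bounds for connected proportional division have remained $1$ and $n-1$, and no better bound on either side was known for connected envy-free division.

Our first result is that every connected envy-free mechanism has RAT-degree at most $\lceil n/2\rceil$ (Theorem~\ref{thm:upper}).
The plan of the proof comes from \citet{Yoshimura2026}, who obtains the same bound for anonymous, unanimous and winner monotonic tops-only voting rules.
That argument freezes half of the reports and examines the outcomes that remain attainable.
A voter whose favorite is out of reach can safely ask for a compromise, so a rule of high degree is forced into particular outcomes.
The two halves of the electorate then force incompatible ones.
We carry this plan over to cake cutting.
Frozen agents act as walls that cap what a manipulator can obtain, and each half of the agents lets a different manipulator secure her cap.
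No monotonicity axiom is needed, because connectedness and fairness make the compromise safe.

Our second result is a connected envy-free mechanism of degree at least $\lfloor n/2\rfloor$ (Theorem~\ref{thm:ef}).
The optimum is thus exactly $n/2$ for even $n$, and is one of two consecutive integers for odd $n$.
The threshold has a simple explanation.
An honest agent who knows $k$ reports may hope for almost $1/(k+1)$ of her value for the cake, whereas a liar may be held to $1/(n-k)$.
The first fraction is the larger as long as $k<(n-1)/2$.

We then turn to proportionality.
For every $n\ge3$ we give a connected proportional mechanism of degree at least $\max\{2,\lfloor n/2\rfloor\}$ that uses polynomially many arithmetic operations (Theorem~\ref{thm:prop}).
Degree two is impossible for two agents, so this answers the question of \citet{Hartman2025} for every $n$.
If all densities are strictly positive, the optimal degree is $n-1$ (Theorem~\ref{thm:positive}).

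Our mechanisms let fine details of one report decide which fair division is selected.
The idea of using such details is that of the volatile priorities of \citet{Hartman2025}, and it also appears in the modular rule of \citet{Yoshimura2026}.
The way we choose the deciding report resembles the integer games of implementation theory \citep{Maskin1999}.
These mechanisms establish what is possible and are not meant for practical use.
\citet{EliazGonen2026} point out that in auctions such devices reach degree $n-1$ cheaply, and they restrict the class of mechanisms for that reason.
Theorem~\ref{thm:upper} shows that for connected envy-free division no device gets past $\lceil n/2\rceil$.

Other work avoids the impossibility theorems by restricting valuations or by randomizing \citep{Chen2013,MosselTamuz2010}.
Weaker incentive requirements for cake cutting include the maximin notion of \citet{Brams2006} and non-obvious manipulability \citep{TroyanMorrill2020,OrtegaSegalHalevi2022}, to which we return in Section~\ref{sec:nom}.
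Safe manipulations are a case of the dominating manipulations that \citet{Conitzer2011} define for voting, and \citet{SinayGonen2026} apply the RAT-degree to committee elections.

\section{Preliminaries}

\subsection{Model}

The set of agents is $N=\{1,\ldots,n\}$ with $n\ge2$, and the cake is $[0,1]$.
A \emph{valuation} is a probability measure on the cake whose density is a nonnegative step function with finitely many steps.
A \emph{jump} of a valuation is a point of $(0,1)$ at which its density changes.
Let $\V$ be the set of all valuations and $\V_+$ the set of those with a strictly positive density.
We abbreviate $v_i([x,y])$ to $v_i[x,y]$.\footnote{Normalization is harmless. If reports may have any positive total value, our mechanisms first rescale them, so that a multiple of the truth gains nothing. The proofs of the upper bounds are unaffected.}

A \emph{piece} is a finite union of closed intervals.
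We write $|S|$ for the length of $S$ and, if $|S|>0$, we write $\lambda_S$ for the valuation that is uniform on $S$.
An \emph{allocation} $A=(A_i)_{i\in N}$ consists of pieces that cover the cake and satisfy $|A_i\cap A_j|=0$ for $i\neq j$.
A \emph{mechanism} on a domain $\D\in\{\V,\V_+\}$ assigns an allocation $f(v)=(f_i(v))_{i\in N}$ to each profile $v\in\D^n$.
The domain is $\V$ unless we say otherwise.

\subsection{RAT-degree}

Consider an agent $i$ who knows the reports $v_K$ of a set $K\subseteq N\setminus\{i\}$.
The remaining agents form the set $U=N\setminus(K\cup\{i\})$, and any $v_U\in\D^U$ is called a \emph{completion}.
The next two definitions are those of \citet{Hartman2025}.

\begin{definition}
A report $v_i'\in\D$ is \emph{safe given $(v_i,v_K)$} if
\[
v_i\bigl(f_i(v_i',v_K,v_U)\bigr)\ \ge\ v_i\bigl(f_i(v_i,v_K,v_U)\bigr)
\]
at every completion $v_U$.
It is \emph{profitable given $(v_i,v_K)$} if the left side exceeds the right side at some completion.
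A report with both properties is a \emph{safe manipulation}.
\end{definition}

\begin{definition}
The \emph{RAT-degree} $\dR(f)$ is the least size of a set $K$ for which some agent $i\notin K$ has a safe manipulation given some $(v_i,v_K)$.
If there is no safe manipulation at all, then $\dR(f)=n$.
\end{definition}

A safe manipulation remains one if further agents become known, with the reports that they make in a profitable completion.
To prove $\dR(f)>k$, it is therefore enough to consider $|K|=k$.

\begin{example}[A single wall]
\label{ex:wall}
Let $n=3$, and suppose that the mechanism gives everybody an interval worth at least $1/3$ according to her report.
Agent $1$ has the uniform valuation on $[0.1,0.2]\cup[0.8,0.9]$, and she knows that agent $2$ reports $\lambda_{[0.4,0.6]}$.
Her interval cannot contain $[0.4,0.6]$, so it is never worth more than $1/2$ to her.

Removing these three intervals from the cake leaves four gaps.
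Suppose that she reports value $1/4$ for each gap.
Her interval must then meet two gaps, and so it contains $[0.1,0.2]$ or $[0.8,0.9]$.
This report yields true value $1/2$ whatever agent $3$ does.
Hence the mechanism has RAT-degree at most one unless it also gives her $1/2$ at every completion when she tells the truth.
\end{example}

\section{A general upper bound}

\subsection{Axioms}

We use three properties of an allocation $A$ at a profile $v$.
A mechanism has a property if $f(v)$ has it at every $v$.

\paragraph{Connectedness (C):} Each $A_i$ is an interval.

\paragraph{Proportionality (P):} $v_i(A_i)\ge1/n$ for all $i\in N$.

\paragraph{Envy-freeness (EF):} $v_i(A_i)\ge v_i(A_j)$ for all $i,j\in N$.

\medskip
Because the whole cake is allocated, envy-freeness implies proportionality.
For two agents the two properties coincide.
We rely on the following existence theorem.

\begin{proposition}[\citealp{Stromquist1980,Woodall1980}]
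\label{prop:exist}
For any $m\ge1$ atomless probability measures on a closed interval, there is a connected envy-free allocation of that interval among the $m$ corresponding agents.
\end{proposition}

\subsection{The upper bound}

\begin{theorem}
\label{thm:upper}
Every connected envy-free mechanism $f$ satisfies
\[
\dR(f)\le\left\lceil\frac n2\right\rceil .
\]
\end{theorem}

The proof interleaves two larger versions of Example~\ref{ex:wall}.
Two rivals each value $\lfloor n/2\rfloor$ plots, and their plots alternate along the cake.
Every other agent is a wall who cares about one short interval.
A rival who knows her opponent and the walls inside the opponent's plots can never obtain more than one plot, and she has a report that always obtains one.
However, the walls that she does not know occupy all of her plots except the first, and the first plots of the two rivals overlap.
One of the rivals must therefore receive less than she could have secured.

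Neither assumption can be removed when $n\ge4$.

\paragraph{(EF):}
A mechanism that always returns the same connected allocation is strategy-proof and has degree $n$.

\paragraph{(C):}
With disconnected pieces, an envy-free mechanism can have degree at least $n-1$; see Proposition~\ref{prop:disconnected} below.

\section{Mechanisms with a high RAT-degree}

A profile usually admits many fair allocations.
We first describe a general way of selecting among them and then apply it to envy-freeness and to proportionality.

\subsection{Referee mechanisms}

A \emph{standard} $\Gamma$ assigns to each profile $v$ a nonempty set $\Gamma(v)$ of allocations, together with a default allocation $g(v)\in\Gamma(v)$.

An \emph{instruction} is a tuple $(i,t,\theta,A,B)$, where $i\in N$, $t,\theta\in[0,1]$, and $A,B$ are allocations.
Its \emph{code} is the following finite sequence in $(0,1)$.
First list $i$ and the numbers of intervals in the $2n$ pieces, writing an integer $m$ as $1/(m+2)$.
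Then list $t$, $\theta$ and the endpoints of those intervals, writing a number $z$ as $(1+z)/3$.
The first $2n+1$ entries determine the length, so no code is a proper initial segment of another.

For a valuation $w$, let $s=s(w)$ be the leftmost point of its support, and let $x_1<\cdots<x_m$ be its jumps to the right of $s$.
We say that $w$ \emph{carries} an instruction if the sequence
\[
\frac{x_1-s}{x_2-s},\quad \frac{x_2-s}{x_3-s},\quad\ldots,\quad\frac{x_{m-1}-s}{x_m-s}
\]
begins with the code of that instruction.
A valuation carries at most one instruction.

\begin{definition}
The \emph{referee mechanism} of a standard $\Gamma$ acts as follows at a profile $v$.
Suppose that one report has strictly more jumps than every other and carries an instruction $(i,t,\theta,A,B)$.
The \emph{proposal} is then $A$ if $v_i[0,t]<\theta$, and $B$ otherwise.
If there is a proposal and it belongs to $\Gamma(v)$, the mechanism returns it.
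In every other case it returns $g(v)$.
\end{definition}

The outcome always lies in $\Gamma(v)$.
To analyze incentives, we need an agent to be able to write an instruction without disturbing the standard.
An \emph{$\eta$-rewriting} of $w$ is a valuation whose density is positive on $[s(w),s(w)+\eta]$ and agrees with that of $w$ elsewhere.
A standard is \emph{robust} if, for every profile $v$, agent $u$ and $A\in\Gamma(v)$, and for all sufficiently small $\eta>0$, we have $A\in\Gamma(w,v_{-u})$ for every $\eta$-rewriting $w$ of $v_u$.
For small $\eta$, a rewriting leaves the value of each piece of $A$ unchanged.
Standards defined by (C), (P) and (EF) are therefore robust.

\begin{lemma}
\label{lem:referee}
Let $f$ be the referee mechanism of a robust standard $\Gamma$ on $\D$.
Fix $i$, $K$, $v_K$ and $v_i'\neq v_i$, with $U\neq\varnothing$.
Suppose that there are a completion $v_U$ and allocations
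\[
A\in\Gamma(v_i,v_K,v_U),\qquad B\in\Gamma(v_i',v_K,v_U)
\]
with $v_i(A_i)>v_i(B_i)$.
Then $v_i'$ is not safe given $(v_i,v_K)$.
\end{lemma}

The lemma asks for one completion that supports both allocations.
If the pieces $A_u$ and $B_u$ of an unknown agent have positive length, we can take
\begin{equation}
\label{eq:glue}
v_u=\tfrac12\lambda_{A_u}+\tfrac12\lambda_{B_u}.
\end{equation}
She then receives at least $1/2$ in each allocation and envies nobody.
This allows us to construct $A$ and $B$ separately.

\subsection{Envy-free division}

Let $f^{\mathrm{EF}}$ be the referee mechanism whose standard consists of all connected envy-free allocations, with any default.
It is well defined by Proposition~\ref{prop:exist}.

\begin{theorem}
\label{thm:ef}
The mechanism $f^{\mathrm{EF}}$ is connected and envy-free, and
\[
\dR(f^{\mathrm{EF}})\ge\left\lfloor\frac n2\right\rfloor .
\]
\end{theorem}

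The proof gives more than is required.
For an agent who knows fewer than $\lfloor n/2\rfloor$ reports, every misreport causes a strict loss at some completion.
Together with Theorem~\ref{thm:upper}, this identifies the optimum.

\begin{corollary}
\label{cor:ef}
The largest RAT-degree of a connected envy-free mechanism is $n/2$ if $n$ is even.
It is $(n-1)/2$ or $(n+1)/2$ if $n$ is odd.
\end{corollary}

The same construction shows that the loss of a factor of two is caused by connectedness.

\begin{proposition}
\label{prop:disconnected}
The referee mechanism whose standard consists of all envy-free allocations, connected or not, has RAT-degree at least $n-1$.
\end{proposition}

\subsection{Proportional division}

Let $f^{\mathrm P}$ be the referee mechanism whose standard consists of all connected proportional allocations.
Its default is the moving-knife allocation of \citet{DubinsSpanier1961}: the shortest initial segment of the remaining cake that some remaining agent values at $1/n$ goes to such an agent, and the last agent takes the rest.
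Reading an instruction, testing proportionality and computing the default take a number of arithmetic operations and comparisons that is polynomial in $n$ and the number of jumps.

\begin{theorem}
\label{thm:prop}
For every $n$, $\dR(f^{\mathrm P})\ge\lfloor n/2\rfloor$.
For $n=3$, there is a connected proportional referee mechanism of RAT-degree at least two, which also uses polynomially many operations.
\end{theorem}

Three agents need a narrower standard because of Example~\ref{ex:wall}: an agent who can secure her cap must be granted it.
For two agents, Theorem~\ref{thm:upper} applies to every connected proportional mechanism and gives degree at most one, as also follows from \citet{Bu2023}.
We obtain the answer to the question of \citet{Hartman2025}.

\begin{corollary}
A connected proportional mechanism with RAT-degree at least two exists if and only if $n\ge3$.
\end{corollary}

The manipulator in Example~\ref{ex:wall} does not care where exactly her interval ends.
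Positive densities remove this indifference, and then a single unknown agent suffices to deter her.

\begin{theorem}
\label{thm:positive}
On the domain $\V_+$, $\dR(f^{\mathrm P})=n-1$, and no connected proportional mechanism has a larger RAT-degree.
\end{theorem}

\section{Discussion}

\subsection{Scope of the upper bound}

The proof of Theorem~\ref{thm:upper} uses only three facts about the outcomes.
The pieces are non-overlapping intervals, every agent receives more than $1/(n+1)$, and no agent values another piece more than $1/(2n^2)$ above her own.
Hence the bound also holds for connected mechanisms that allocate the whole cake with additive envy at most $1/(2n^2)$.
It holds as well for connected mechanisms that may discard cake, provided that they are both envy-free and proportional.

Randomization does not help if every realized allocation is connected and envy-free.
In the proof, each rival's lie yields her cap with certainty, and the truth never yields more.
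At the profile constructed there, every realization leaves some rival below her cap, so one of the two has a strictly smaller expected value under the truth.
By contrast, with disconnected pieces there are randomized envy-free mechanisms that are truthful in expectation \citep{Chen2013,MosselTamuz2010}.

\subsection{Relation to non-obvious manipulation}
\label{sec:nom}

A manipulation is obvious in the sense of \citet{TroyanMorrill2020} if it raises the agent's worst-case or best-case value.
If nothing is known about the others, no lie raises the worst case in a proportional mechanism.
Indeed, the truth guarantees $1/n$, and a liar receives at most $1/n$ when all other agents report her true valuation.

This protection disappears once $\lceil n/2\rceil$ reports are known.
For the manipulation in Theorem~\ref{thm:upper}, the worst value over all completions is at least the best value under the truth, and it is strictly above the worst value under the truth.
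The bound therefore remains valid if safe manipulations are replaced by manipulations that are obvious given the known reports.

\subsection{Remaining gaps}

We have not determined which of the two values in Corollary~\ref{cor:ef} is correct for odd $n$.
For connected proportional mechanisms on the full domain $\V$, we know only that the optimum lies between $\lfloor n/2\rfloor$ and $n-1$ when $n\ge4$.
We also do not know whether a linear degree can be reached by a mechanism of a more familiar kind, such as one that maximizes a welfare function over the connected envy-free allocations.

\begin{center}
\Large{\bf Appendix}
\end{center}

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:upper}}

We first record the report used in Example~\ref{ex:wall}.

\begin{lemma}
\label{lem:targets}
Let $T_1,\ldots,T_n$ be pairwise disjoint closed intervals in the interior of the cake, called \emph{targets}.
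There is a valuation under which every interval that contains no target is worth at most $1/(n+1)$.
\end{lemma}

\begin{proof}
The complement of the targets has $n+1$ components, each of positive length.
Spread value $1/(n+1)$ uniformly over each component.
An interval that meets two components contains a target lying between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r=\lfloor n/2\rfloor$ and $\eps=1/(6r)$, and rescale the cake to $[-1,4r+2]$.

\medskip\noindent\emph{Step 1: the profile.}
Define \emph{plots} of length one by
\[
X_0=[0,1],\qquad Y_0=[1-\eps,2-\eps],
\]
\[
X_t=[4t,4t+1],\qquad Y_t=[4t+2,4t+3]\qquad(1\le t\le r-1).
\]
They are pairwise disjoint except that $|X_0\cap Y_0|=\eps$.
Put
\[
X^*=[0,1-2\eps]\subseteq X_0\setminus Y_0,\qquad
Y^*=[1+\eps,2-\eps]\subseteq Y_0\setminus X_0 .
\]
For $1\le t\le r-1$, let $c_t=4t+1-t/r$ and define the \emph{walls}
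\[
C_t=[c_t,c_t+\eps]\subseteq X_t,\qquad D_t=[c_t+2,c_t+2+\eps]\subseteq Y_t .
\]
If $n$ is odd, there is one more wall, $E=[4r,4r+1]$.
If $n$ is even, all references to $E$ are to be ignored.
In both cases there are $n-2$ walls.

In the profile $v$, agent $a$ has the uniform valuation on $X_0\cup\cdots\cup X_{r-1}$, and agent $b$ has the uniform valuation on $Y_0\cup\cdots\cup Y_{r-1}$.
Each remaining agent owns one wall $Z$ and has valuation $\lambda_Z$.
Whenever she reports $\lambda_Z$, proportionality prevents any other agent's piece from containing $Z$.

Let $K_a$ consist of $b$ and the owners of $D_1,\ldots,D_{r-1},E$.
Let $K_b$ consist of $a$ and the owners of $C_1,\ldots,C_{r-1},E$.
Both sets have $\lceil n/2\rceil$ members.

\medskip\noindent\emph{Step 2: intervals that contain no wall.}
We claim that an interval $I$ containing none of $C_1,\ldots,C_{r-1}$ satisfies
\begin{equation}
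\label{eq:a}
r\,v_a(I)\le|I\cap X_0|+1-\frac1r+\eps .
\end{equation}
Let $c_0$ and $c_r$ be the left and right ends of the cake.
For each $t\in\{0,\ldots,r\}$, the part of $X_1\cup\cdots\cup X_{r-1}$ to the left of $c_t$ has length $t(1-1/r)$.
Take the largest $t\le r-1$ with $c_t\le\min I$.
Then $I\subseteq[c_t,c_{t+1}+\eps]$.
This is immediate if $t=r-1$, and otherwise it holds because $I$ starts before $C_{t+1}$ and does not contain it.
The claim follows.
In the same way, an interval $I$ containing none of $D_1,\ldots,D_{r-1}$ satisfies
\begin{equation}
\label{eq:b}
r\,v_b(I)\le|I\cap Y_0|+1-\frac1r+\eps .
\end{equation}

\medskip\noindent\emph{Step 3: each rival can secure her best attainable value.}
Let $A$ be the outcome of $f$ at any profile in which the agents of $K_a$ report $v_{K_a}$.
The reports of $a$ and of all other agents are arbitrary.
We claim that $A_a$ contains none of
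\begin{equation}
\label{eq:obstacles}
Y^*,\ D_1,\ \ldots,\ D_{r-1},\ E .
\end{equation}
This is clear for the walls.
Suppose that $Y^*\subseteq A_a$.
Then $r\,v_b(A_a)\ge1-2\eps$ and $|A_b\cap Y_0|\le2\eps$.
The interval $A_b$ contains no wall $D_t$, so \eqref{eq:b} gives $r\,v_b(A_b)\le1-1/r+3\eps$.
Therefore
\[
v_b(A_a)-v_b(A_b)\ge\frac1r\left(\frac1r-5\eps\right)=\frac1{6r^2}>\frac1{2n^2},
\]
which contradicts envy-freeness and proves the claim.

Between any two plots of $a$ lies one of the intervals in \eqref{eq:obstacles}.
Hence $A_a$ meets at most one of her plots, and $v_a(A_a)\le1/r$.

The plots $X_0,\ldots,X_{r-1}$ and the intervals in \eqref{eq:obstacles} are $n$ pairwise disjoint closed intervals in the interior of the cake.
Let $v_a'$ be the valuation that Lemma~\ref{lem:targets} provides for these targets.
If $a$ reports $v_a'$, proportionality forces $A_a$ to contain a target, and by the claim this target is one of her plots.
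Thus $v_a'$ yields true value $1/r$ at every completion, while the truth never yields more.
So $v_a'$ is safe given $(v_a,v_{K_a})$.

The argument for $b$ is the same.
When the agents of $K_b$ report $v_{K_b}$, her piece contains none of $X^*,C_1,\ldots,C_{r-1},E$, where $X^*$ is excluded by \eqref{eq:a} and the envy-freeness of $a$.
The wall $C_{t+1}$ lies between $Y_t$ and $Y_{t+1}$, so her piece meets at most one of her plots.
Taking these excluded intervals and her plots as targets gives a report $v_b'$ that always yields $1/r$ and is safe given $(v_b,v_{K_b})$.

\medskip\noindent\emph{Step 4: one of the two reports is profitable.}
Let $A=f(v)$, and suppose that $v_a(A_a)=v_b(A_b)=1/r$.
Since $A_a$ meets only one plot of $a$, it contains that plot.
For $t\ge1$ the plot $X_t$ contains the wall $C_t$, so we must have $X_0\subseteq A_a$.
Likewise $Y_0\subseteq A_b$.
This is impossible because $|X_0\cap Y_0|>0$.

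Hence some $i\in\{a,b\}$ has $v_i(A_i)<1/r$.
Her report $v_i'$ is both safe and profitable given $(v_i,v_{K_i})$, and $\dR(f)\le\lceil n/2\rceil$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:referee}}

\begin{proof}
Since $v_i\neq v_i'$, there is a point $t$ with $v_i[0,t]\neq v_i'[0,t]$.
Let $\theta$ lie strictly between these two values.
Take the instruction $(i,t,\theta,A,B)$ if $v_i[0,t]<\theta$, and $(i,t,\theta,B,A)$ otherwise.
It proposes $A$ when $i$ reports $v_i$, and $B$ when she reports $v_i'$.
Let $(\rho_1,\ldots,\rho_d)$ be its code.

Pick $u\in U$ and put $s=s(v_u)$.
Choose $\eta>0$ so small that the density of $v_u$ is positive on $[s,s+\eta]$ and that robustness applies both to $A$ at $(v_i,v_K,v_U)$ and to $B$ at $(v_i',v_K,v_U)$.
Define
\[
x_{d+1}=s+\eta/2,\qquad x_l=s+\rho_l\,(x_{l+1}-s)\quad(l=d,\ldots,1).
\]
Then $s<x_1<\cdots<x_{d+1}$.
Add further points in $(x_{d+1},s+\eta)$ until there are more points than jumps in $v_i'$ or in any $v_j$ with $j\neq u$.
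Let $w$ agree with $v_u$ outside $[s,s+\eta]$.
Inside that interval, let its density alternate between $c$ and $2c$ at the chosen points, where $c>0$ preserves the total value.

The valuation $w$ is an $\eta$-rewriting of $v_u$, and it belongs to $\D$.
It carries the instruction and has more jumps than every other report, whether $i$ reports $v_i$ or $v_i'$.
At the completion in which $w$ replaces $v_u$, the mechanism therefore returns $A$ under the truth and $B$ under the misreport.
Since $v_i(A_i)>v_i(B_i)$, the misreport is not safe.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ef}}

\begin{proof}
Connectedness and envy-freeness hold by construction.
Fix $i$, a set $K$ of size $k\le\lfloor n/2\rfloor-1$, reports $v_K$, and $v_i'\neq v_i$.
Then $|U|=n-k-1\ge k+1$.

Choose $\eps>0$ with $v_j[0,\eps]<1/(k+2)$ for all $j\in K\cup\{i\}$.
Give the agents of $U$ intervals of equal length that cover $[0,\eps]$.
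By Proposition~\ref{prop:exist}, divide $[\eps,1]$ into intervals among $K\cup\{i\}$ without envy under $(v_i,v_K)$.
Call the resulting allocation $A$.
Each $j\in K\cup\{i\}$ has
\[
v_j(A_j)\ \ge\ \frac{v_j[\eps,1]}{k+1}\ >\ \frac1{k+2}\ >\ v_j[0,\eps],
\]
so she does not envy the agents of $U$ either.

Next, let $B$ be a connected envy-free allocation for the profile in which $i$ has valuation $v_i'$, the agents of $K$ have $v_K$, and every agent of $U$ has $v_i$.
Each $B_u$ with $u\in U$ has positive length and satisfies $v_i(B_u)\ge v_i(B_i)$.
Consequently,
\[
v_i(B_i)\ \le\ \frac1{|U|+1}\ \le\ \frac1{k+2}\ <\ v_i(A_i).
\]

Now define $v_U$ by \eqref{eq:glue}.
Then $A$ is envy-free at $(v_i,v_K,v_U)$ and $B$ is envy-free at $(v_i',v_K,v_U)$.
By Lemma~\ref{lem:referee}, $v_i'$ is not safe.
Hence $\dR(f^{\mathrm{EF}})\ge\lfloor n/2\rfloor$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:disconnected}}

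\begin{proof}
Let $U=\{u\}$, and fix $v_K$ and $v_i'\neq v_i$.
Any interval can be split into $m$ pieces that are equally valuable under each of $v_i$, $v_i'$ and $v_j$ for $j\in K$.
To do so, cut it at the jumps of these valuations and split each part into $m$ equal lengths.

Choose $\eps>0$ with $v_j[0,\eps]<1/n$ for all $j\in K\cup\{i\}$.
Let $A$ give $[0,\eps]$ to $u$ and split $[\eps,1]$ in the above way among the other $n-1$ agents.
Each of them receives more than $1/n$ and envies nobody.
Let $B$ split the whole cake in the same way among all $n$ agents, so that $v_i(B_i)=1/n$.
With $v_u$ as in \eqref{eq:glue}, Lemma~\ref{lem:referee} shows that $v_i'$ is not safe.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prop}}

\begin{proof}
The allocations $A$ and $B$ in the proof of Theorem~\ref{thm:ef} are proportional at their respective profiles.
That proof therefore also gives $\dR(f^{\mathrm P})\ge\lfloor n/2\rfloor$.
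From now on let $n=3$.

\medskip\noindent\emph{Step 1: the standard.}
For a valuation $w$, put
\[
p(w)=\min\{x:w[0,x]=1/3\},\qquad q(w)=\max\{x:w[0,x]=2/3\}.
\]
Write $w\prec w'$ if $w'[0,p(w)]=w'[0,q(w)]=1/2$.
In that case $p(w')<p(w)<q(w)<q(w')$.
It follows that $\prec$ is irreflexive and transitive.
Let $\Gamma(v)$ consist of the connected proportional allocations that give at least $1/2$ to every agent $i$ for whom $v_j\prec v_i$ for some $j$.

If no two reports are comparable, the default is the moving-knife allocation.
Otherwise choose $i,j$ with $v_j\prec v_i$ such that $v_j$ is minimal among the reports, and let $h$ be the third agent.
Cut the cake at $p(v_j)$ and $q(v_j)$.
Agent $h$ takes a piece that she likes best, agent $i$ takes one of the two outer pieces, and agent $j$ takes the remaining piece.
Then $j$ receives $1/3$, $i$ receives $1/2$, and $h$ receives at least $1/3$.
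If some report is below $v_h$, then $v_j\prec v_h$ by transitivity, and $h$ receives $1/2$.
So this allocation lies in $\Gamma(v)$, and we take it as the default.

For small $\eta$, an $\eta$-rewriting changes the function $x\mapsto w[0,x]$ only where its old and new values are below $1/3$.
It therefore does not affect $\prec$, and $\Gamma$ is robust.
Let $f$ be its referee mechanism.
Testing membership in $\Gamma(v)$ and computing the default take polynomially many operations.

Fix $i$, $K=\{j\}$, $U=\{u\}$, a report $v_j$, and $v_i'\neq v_i$.
We show that $v_i'$ is not a safe manipulation.

\medskip\noindent\emph{Step 2: the case $v_j\prec v_i$.}
The truth yields at least $1/2$ at every completion.
Whatever $i$ reports, $j$ receives an interval worth at least $1/3$, so the piece of $i$ lies in $[p(v_j),1]$ or in $[0,q(v_j)]$.
Both intervals have true value $1/2$ for $i$.
Thus no report is profitable.

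\medskip\noindent\emph{Step 3: the remaining case.}
Since $v_j\prec v_i$ fails, we have $v_i[0,q(v_j)]>1/2$ or $v_i[p(v_j),1]>1/2$.
So a single cut divides the cake between $i$ and $j$, giving $i$ more than $1/2$ and $j$ at least $1/3$.
If $v_i\prec v_j$, we use the cut $q(v_i)$ and give $i$ the left part, so that $i$ receives $2/3$ and $j$ receives $1/2$.
From the piece of $i$, remove a short interval $A_u$ of positive length that contains an end of the cake, and give it to $u$.
Take it so short that $i$ retains more than $1/2$ and that $A_u$ is worth less than $1/2$ under each of $v_i$, $v_i'$ and $v_j$.
This defines $A$.

If $v_i'$ and $v_j$ are incomparable, let $B$ be a connected envy-free allocation for the valuations $v_i'$, $v_j$ and $v_i$ of agents $i$, $j$ and $u$, respectively.
If they are comparable, let $w$ be the lower of the two and cut at $p(w)$ and $q(w)$.
Give $u$ a piece that is best under $v_i$, give an outer piece to the agent with the higher report, and give the remaining piece to the agent with report $w$.
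In both cases $i$ and $j$ receive at least $1/3$ under $v_i'$ and $v_j$, and the higher of two comparable reports receives $1/2$.
Moreover, $B_u$ has positive length and $v_i(B_i)\le v_i(B_u)$.
Hence $v_i(B_i)\le1/2<v_i(A_i)$.

Define $v_u$ by \eqref{eq:glue}, so that $u$ receives at least $1/2$ in both allocations.
We check that $v_u\prec w$ fails for each $w\in\{v_i,v_i',v_j\}$.
If $0\in A_u$, then $p(v_u)\in A_u$ and $w[0,p(v_u)]<1/2$.
If $1\in A_u$, then $q(v_u)\in A_u$ and $w[0,q(v_u)]>1/2$.
So the report of $u$ creates no further requirement for $i$ or $j$.
Therefore $A\in\Gamma(v_i,v_j,v_u)$ and $B\in\Gamma(v_i',v_j,v_u)$, and Lemma~\ref{lem:referee} shows that $v_i'$ is not safe.
Together with Step~2, this gives $\dR(f)\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:positive}}

\begin{proof}
We begin with the lower bound.
Let $U=\{u\}$, and fix $v_K$ and $v_i'\neq v_i$ in $\V_+$.
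Divide the cake into intervals among the $n-1$ agents of $K\cup\{i\}$ so that each receives at least $1/(n-1)$ under $(v_i',v_K)$.
Let $[x,y]$ be the piece of $i$.
Choose $x<z<z'<y$ with $v_i'[x,z]\ge1/n$, and choose $v_u\in\V_+$ with $v_u[z',y]\ge1/2$.
Let $B$ give $[x,z]$ to $i$ and $[z,y]$ to $u$, leaving the other pieces unchanged.
Then $B$ is proportional at $(v_i',v_K,v_u)$.

If $v_i[x,z]<1/n$, let $A$ be any connected proportional allocation at $(v_i,v_K,v_u)$.
Otherwise obtain $A$ from $B$ by moving the cut from $z$ to $z'$.
This allocation is proportional at $(v_i,v_K,v_u)$, and it is strictly better for $i$ because her density is positive.
In either case $v_i(A_i)>v_i(B_i)$, so $v_i'$ is not safe by Lemma~\ref{lem:referee}.
Hence $\dR(f^{\mathrm P})\ge n-1$ on $\V_+$.

It remains to show that no connected proportional mechanism on $\V_+$ is strategy-proof.
On $\V$ this is known \citep{MenonLarson2017}, and we give a direct argument for positive densities.
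Rescale the cake to $[-1,4]$, let $\eps=1/(3n)$, and define $X_0,Y_0,X^*,Y^*$ by the formulas in the proof of Theorem~\ref{thm:upper}.
Choose $n-2$ pairwise disjoint closed walls of positive length in $(2,4)$.
For a valuation $w$, write $w^\delta=(1-\delta)w+\delta\lambda_{[-1,4]}$, where $\delta>0$ is so small that
\[
\frac1{n+1}+\delta<\frac1n,\qquad 2\eps+\delta<\frac1n,\qquad \delta<(1-\delta)\frac\eps2 .
\]
Let agents $a$ and $b$ have valuations $\lambda_{X_0}^\delta$ and $\lambda_{Y_0}^\delta$, and let the owner of each wall $Z$ have $\lambda_Z^\delta$.

When the others report truthfully, the piece of $a$ cannot contain $Y^*$ or a wall.
Otherwise $b$ or the owner of that wall would receive at most $2\eps+\delta<1/n$.
Let $w$ be the valuation from Lemma~\ref{lem:targets} whose targets are $X_0$, $Y^*$ and the walls.
If $a$ reports $w^\delta$, the first inequality forces her piece to contain a target, which must be $X_0$.
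She can thus obtain at least $1-\delta$.
So can $b$, using the targets $Y_0$, $X^*$ and the walls.

At the truthful profile, one of $a$ and $b$ misses at least half of $X_0\cap Y_0$.
Her value is at most $1-(1-\delta)\eps/2<1-\delta$, so she has a profitable misreport when all other reports are known.
The RAT-degree is therefore at most $n-1$.
\end{proof}

\end{document}
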